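\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rr}{\mathbf{r}}
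\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Span}{\mathrm{span}}

\begin{document}

\title[Weighted badly approximable vectors]{Weighted badly approximable vectors and rational subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan and Yu proved that the set $\Bad(\rr)$ of $\rr$-badly approximable vectors in $\RR^d$ is hyperplane absolute winning when at least $d-1$ entries of the weight $\rr$ are maximal. We give a short, self-contained proof based on linear algebra. It applies to every weight, so it also reproves the theorem of Beresnevich, Nesharim and Yang, without fractal measures or quantitative nondivergence.
\end{abstract}

\subjclass[2020]{11J13, 11J83}

\keywords{Diophantine approximation, badly approximable vectors, hyperplane absolute game.}

\maketitle

\tableofcontents

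\section{Introduction}\label{S:introduction}

The subject of this paper is the winning property of weighted badly approximable vectors. We start with the definition. A \emph{weight} is an element of
$$\cR_d=\{\rr\in\RR^d: r_i\ge 0,\ r_1+\dots+r_d=1\},$$
and the set of \emph{$\rr$-badly approximable vectors} is
$$\Bad(\rr)=\Big\{\bx\in\RR^d:\ \inf_{q\in\NN}\max_{1\le i\le d}q^{r_i}\,\dist(qx_i,\ZZ)>0\Big\},$$
where $\NN=\{1,2,\dots\}$.

Schmidt conjectured that $\Bad(\frac13,\frac23)$ meets $\Bad(\frac23,\frac13)$. This was confirmed by Badziahin, Pollington and Velani \cite{BPV}, and Beresnevich \cite{Be} treated higher dimensions. Games give a natural approach to such statements, and Kleinbock \cite{Kl} asked whether every $\Bad(\rr)$ is winning in the sense of Schmidt \cite{Sc}, as it is for equal weights. An \cite{An} settled the case $d=2$. The stronger \emph{hyperplane absolute winning} (HAW) property, recalled in Section \ref{S:game}, was obtained in \cite{BFKRW} for equal weights and in \cite{NS} for $d=2$. The first result for unequal weights in higher dimension was the following.

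\begin{theorem}[Guan and Yu \cite{GY}]\label{T:GY}
Let $d\ge2$ and $\rr\in\cR_d$. If $r_i=\max_j r_j$ for at least $d-1$ indices $i$, then $\Bad(\rr)$ is HAW.
\end{theorem}

Their proof attaches a hyperplane and a line to each rational point, decomposes $\QQ^d$ according to two parameters, and studies how these lines and hyperplanes meet. The restriction on the weight was later removed.

\begin{theorem}[Beresnevich, Nesharim and Yang \cite{BNY}]\label{T:main}
For all $d\ge1$ and $\rr\in\cR_d$, the set $\Bad(\rr)$ is HAW.
\end{theorem}

In \cite{BNY}, Borel determinacy reduces the theorem to finding a point of $\Bad(\rr)$ in the support of each Ahlfors regular absolutely decaying measure. The point is then found with the Cantor potential game \cite{BHNS} and the quantitative nondivergence theorem of \cite{KLW}. The recent extensions by Wu to matrices and homogeneous spaces \cite{Wu1,Wu2}, and by Datta and Shao to manifolds \cite{DS}, rely on the same tools.

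We prove Theorem \ref{T:main}, and with it Theorem \ref{T:GY}, directly from the rules of the game. None of the tools above is needed, and the proof quotes no outside result. By the general properties of HAW sets \cite{BFKRW}, the theorem has the usual consequence.

\begin{corollary}
If $\cS\subset\cR_d$ is countable, then $\bigcap_{\rr\in\cS}\Bad(\rr)$ has Hausdorff dimension $d$.
\end{corollary}

\noindent{\it Relation with homogeneous dynamics.}
For $\bt,\bx\in\RR^d$ put $\sigma(\bt)=t_1+\dots+t_d$ and
$$g_\bt=\diag(2^{t_1},\dots,2^{t_d},2^{-\sigma(\bt)}),\qquad
u_\bx=\begin{pmatrix}I_d&\bx\\0&1\end{pmatrix}.$$
By the correspondence of Dani \cite{Da} and Kleinbock \cite{Kl}, $\bx\in\Bad(\rr)$ means that the lattices $g_\bt u_\bx\ZZ^{d+1}$ stay in a compact set as $\bt$ runs along the ray through $\rr$. We let $\bt$ run over the integer points of a cone around this ray. We ask for lower bounds on the covolumes of all sublattices, and weaken the bounds slowly away from the ray. At the first $\bt$ where a bound fails, the offending sublattice is by far the smallest of its rank, so Alice can recognize it long in advance. It also confines $\bx$ to a thin neighborhood of one hyperplane, which she then has time to avoid.

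\smallskip

\noindent{\it Sources of the ideas.}
The use of auxiliary diagonal directions, with bounds that weaken along them, comes from \cite{BNY}. Lemma \ref{L:hyperplane} is a variant of Wu's alternative between two diagonal actions, and rests on the same inequality in exterior algebra \cite[Section 4.1]{Wu1}. Inequality \eqref{E:submodular} is classical. Its combination with the exponents $k(d+1-k)$ is taken from \cite{EMM}, and the resulting uniqueness argument is the one behind the canonical filtration of a lattice \cite{Gr}. Lemma \ref{L:potential} is one direction of \cite[Theorem C.8]{FSU}. What appears to be new is the choice of a first failure in a cone that is stable under two backward moves. This replaces the nondivergence estimates by a single hyperplane for each $\bt$ and each rank, and it removes the separate global and local estimates of \cite{Wu1}.

\smallskip

\noindent{\it Organization of the paper.}
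Section \ref{S:game} describes the game and reduces Theorem \ref{T:main} to Lemma \ref{L:reduced}. In Section \ref{S:attach} we introduce the cone and attach hyperplanes to rational subspaces. Section \ref{S:key} analyzes the first failure, and Section \ref{S:proof} completes the proof with a count.

\section{Games}\label{S:game}

Balls are closed Euclidean balls of positive radius, and $\rho(B)$ is the radius of $B$. For an affine hyperplane $\cH\subset\RR^d$ and $\delta>0$, we write $\cH^{(\delta)}$ for its closed $\delta$-neighborhood.

\subsection{Hyperplane absolute game}

The game, due to \cite{BFKRW}, has a parameter $\beta\in(0,1/3)$. Bob opens with a ball $B_0\subset\RR^d$. Once he has played a ball $B_i$ of radius $\rho_i$, Alice deletes a set $\cH^{(\delta)}$ with $\delta\le\beta\rho_i$. Bob must answer with a ball $B_{i+1}\subset B_i\setminus\cH^{(\delta)}$ of radius $\rho_{i+1}\ge\beta\rho_i$. A set $S$ is \emph{HAW} if, for each $\beta$, Alice can force $\bigcap_iB_i$ to meet $S$. When $\rho_i\to0$, we call the single point of $\bigcap_iB_i$ the \emph{outcome}.

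\subsection{Avoiding many hyperplanes}

Although Alice deletes only one neighborhood per round, she can avoid many of them if they are thin enough.

\begin{lemma}\label{L:potential}
For each $\beta\in(0,1/3)$ there are $\gamma,\epsilon>0$ with the following property. Suppose that every ball $B\subset\RR^d$ is assigned a countable family $\sF(B)$ of hyperplane neighborhoods such that
\begin{equation}\label{E:budget}
\sum_{\cH^{(\delta)}\in\sF(B)}\big(\delta/\rho(B)\big)^\gamma\le\epsilon.
\end{equation}
Then Alice can play so that, if $\rho_i\to0$, the outcome lies in no member of any $\sF(B_i)$.
\end{lemma}

\begin{proof}
There is $n=n(d,\beta)\ge2$ such that every ball $B$, of radius $\rho$, admits $n$ hyperplanes with this property: each set $B\cap\cH^{(\beta\rho/2)}$ lies in the $\beta\rho$-neighborhood of one of them. For the unit ball, take the hyperplanes $\ba\cdot\bx=b$ with $(\ba,b)$ in a fine finite net of $\{\|\ba\|=1,\ |b|\le2\}$; then translate and rescale. Choose $\gamma>0$ so small that $\theta=\beta^{-\gamma}(1-1/n)<1$, and put $\epsilon=(1-\theta)(\beta/2)^\gamma$.

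Let $\phi_i$ be the sum of $(\delta/\rho_i)^\gamma$ over those members of $\sF(B_0),\dots,\sF(B_i)$ that meet $B_i$. Alice maintains the bound $\phi_i\le(\beta/2)^\gamma$, which holds for $i=0$. If it holds for $i$, then every member counted in $\phi_i$ has $\delta\le\beta\rho_i/2$. Hence one of the $n$ legal moves above removes from $B_i$ members contributing at least $\phi_i/n$ in total. After this move,
$$\phi_{i+1}\le\beta^{-\gamma}(1-1/n)\phi_i+\epsilon\le(\beta/2)^\gamma.$$
A member containing the outcome would be counted in all later $\phi_i$. Its contribution $(\delta/\rho_i)^\gamma$ would tend to infinity, which is impossible.
\end{proof}

\subsection{Reduction of Theorem \ref{T:main}}

It is enough to prove the following.

\begin{lemma}\label{L:reduced}
Let $d\ge1$ and let $\rr\in\cR_d$ have positive entries. For every $\beta\in(0,1/3)$ and every opening ball $B_0$, Alice can play so that, if $\rho_i\to0$, the outcome lies in $\Bad(\rr)$.
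\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main} assuming Lemma \ref{L:reduced}]
Suppose first that all $r_i>0$. Bob may open with any ball and, as $\beta<1/3$, may always take $\rho_{i+1}=\beta\rho_i$. So the lemma shows that $\Bad(\rr)$ is dense. Alice therefore also wins when $\rho_i\not\to0$, because $\bigcap_iB_i$ then contains a ball.

In general, let $\pi$ be the projection onto the coordinates with $r_i>0$. Then $\Bad(\rr)\supset\pi^{-1}(\Bad(\pi\rr))$. Alice applies her strategy for $\Bad(\pi\rr)$ to the balls $\pi(B_i)$ and deletes the preimages of the neighborhoods it prescribes. She wins since $\pi(\bigcap_iB_i)=\bigcap_i\pi(B_i)$ by compactness.
\end{proof}

\begin{remark}
For the rest of the paper, $\rr$ is a fixed weight with positive entries. We also fix an integer $M\ge2$ with $\max_ir_i\le M\min_ir_i$, and put $K=2^{dM}$.
\end{remark}

\section{Attaching a hyperplane to a rational subspace}\label{S:attach}

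Let $\be_1,\dots,\be_{d+1}$ be the standard basis of $\RR^{d+1}$, and identify $\RR^d$ with the span of the first $d$ vectors. We give $\bigwedge^k\RR^{d+1}$ the inner product in which the wedge products $\be_I$, $\#I=k$, are orthonormal. The matrix $g_\bs$ multiplies $\be_I$ by $\prod_{i\in I}2^{s_i}$ if $d+1\notin I$, and by $\prod_{i\notin I}2^{-s_i}$ otherwise. So, on every exterior power,
\begin{equation}\label{E:diagonal}
\|g_\bs\|\le2^{|s_1|+\dots+|s_d|}.
\end{equation}
Each $w\in\bigwedge^k\RR^{d+1}$ can be written uniquely as $w=w^\circ+\be_{d+1}\wedge w^\flat$ with $w^\circ,w^\flat$ in the exterior algebra of $\RR^d$. Since $u_\bz$ fixes $\RR^d$ and sends $\be_{d+1}$ to $\be_{d+1}+\bz$,
\begin{equation}\label{E:shear}
u_\bz w=w+\bz\wedge w^\flat,\qquad\|u_\bz w\|\le(1+\|\bz\|)\|w\|.
\end{equation}

\subsection{A cone and two backward moves}

Define
$$\cT=\{\bt\in\NN^d:\ \max_it_i\le M\min_it_i\}.$$
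For $\bt\in\cT$, fix an index $j=j(\bt)$ with $t_j=\max_it_i$, and put $\lambda_\bt=2^{\sigma(\bt)+t_j}$. If $m=\min_it_i>2d$, we define two \emph{predecessors} $\bt',\bt''$ of $\bt$ by
$$t'_i=\min\{t_i-1,\ M(m-1)\},\qquad
t''_i=\begin{cases}t_j-d&\text{if }i=j,\\ t_i+1&\text{if }i\ne j.\end{cases}$$

\begin{lemma}\label{L:cone}
Each predecessor $\bs$ of $\bt$ lies in $\cT$ and satisfies $\sigma(\bs)<\sigma(\bt)$ and $\sum_i|s_i-t_i|\le dM$. In particular, $\|g_{\bs-\bt}\|\le K$ on every exterior power.
\end{lemma}

\begin{proof}
We have $m-1\le t'_i\le M(m-1)$ and $1\le t_i-t'_i\le M$, which settles $\bt'$. The entries of $\bt''$ are at most $t_j+1$, and this is bounded both by $2(t_j-d)$ and by $M(t_i+1)$ for every $i$. Hence $\bt''\in\cT$. Finally, $\sigma(\bt'')=\sigma(\bt)-1$ and $\sum_i|t''_i-t_i|=2d-1\le dM$.
\end{proof}

\subsection{Covolumes}

For a rational subspace $V\subset\RR^{d+1}$, fix a basis $\bv_1,\dots,\bv_k$ of $V\cap\ZZ^{d+1}$ and put
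$$V_\bt(\bx)=g_\bt u_\bx(\bv_1\wedge\dots\wedge\bv_k).$$
Then $\|V_\bt(\bx)\|$ is the covolume of $g_\bt u_\bx(V\cap\ZZ^{d+1})$ in its span. It equals $1$ when $V$ is $\{0\}$ or $\RR^{d+1}$.

Let $\bt\in\cT$ and $j=j(\bt)$. We have $g_\bt u_\by=u_\bz g_\bt u_\bx$ with $z_i=2^{\sigma(\bt)+t_i}(y_i-x_i)$. So \eqref{E:shear} shows that $V_\bt$ is an affine map, and that for all $\bx,\by\in\RR^d$,
\begin{align}
\partial_jV_\bt&=\lambda_\bt\,\be_j\wedge V_\bt(\bx)^\flat,\label{E:derivative}\\
\|V_\bt(\by)\|&\le(1+\lambda_\bt\|\by-\bx\|)\,\|V_\bt(\bx)\|.\label{E:move}
\end{align}

Any two rational subspaces $V,W$ satisfy
\begin{equation}\label{E:submodular}
\|(V\cap W)_\bt(\bx)\|\,\|(V+W)_\bt(\bx)\|\le\|V_\bt(\bx)\|\,\|W_\bt(\bx)\|.
\end{equation}
To see this, extend a basis of $V\cap W\cap\ZZ^{d+1}$ to bases of $V\cap\ZZ^{d+1}$ and of $W\cap\ZZ^{d+1}$. With $a=(V\cap W)_\bt(\bx)$, this gives $V_\bt(\bx)=\pm a\wedge b$ and $W_\bt(\bx)=\pm a\wedge c$, where $a\wedge b\wedge c$ is a nonzero integer multiple of $(V+W)_\bt(\bx)$. These products do not change if we project the factors of $b$ and $c$ onto the orthogonal complement of the factors of $a$. After doing so, $\|a\|\,\|a\wedge b\wedge c\|\le\|a\|^2\|b\|\,\|c\|=\|a\wedge b\|\,\|a\wedge c\|$.

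\subsection{The attached hyperplane}

For $\bt\in\cT$ and a rational subspace $V$, consider the constant multivector $\xi=\partial_jV_\bt$, where $j=j(\bt)$. If $\xi\ne0$, the affine function $\langle V_\bt(\cdot),\xi\rangle$ has $j$-th partial derivative $\|\xi\|^2$. Hence
$$\cH_{\bt,V}=\{\bx\in\RR^d:\ \langle V_\bt(\bx),\xi\rangle=0\}$$
is a hyperplane, and
\begin{equation}\label{E:distance}
\dist(\bx,\cH_{\bt,V})\le\|V_\bt(\bx)\|/\|\xi\|\qquad\text{for all }\bx\in\RR^d.
\end{equation}
If $\xi=0$, let $\cH_{\bt,V}$ be any hyperplane. Put $\delta_\bt=16K^2/\lambda_\bt$.

\begin{lemma}\label{L:hyperplane}
Let $\bt\in\cT$ with $\min_it_i>2d$, and let $V$ be a rational subspace of dimension $k\in\{1,\dots,d\}$. If $\|V_\bs(\bx)\|\ge\frac34\|V_\bt(\bx)\|$ for both predecessors $\bs$ of $\bt$, then $\dist(\bx,\cH_{\bt,V})\le\delta_\bt$.
\end{lemma}

\begin{proof}
Write $w=V_\bt(\bx)$, so that $V_\bs(\bx)=g_{\bs-\bt}w$.
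\begin{itemize}
\item The matrix $g_{\bt'-\bt}$ multiplies each $\be_I$ with $d+1\notin I$ by at most $2^{-k}\le\frac12$. The component of $w$ along the other $\be_I$ has norm $\|w^\flat\|$.
\item The matrix $g_{\bt''-\bt}$ has $j$-th diagonal entry $2^{-d}$, and its other $d$ diagonal entries equal $2$. So it multiplies each $\be_I$ with $j\in I$ by $2^{k-1-d}\le\frac12$. The component of $w$ along the other $\be_I$ has norm $\|\be_j\wedge w\|$.
\end{itemize}
Both matrices have norm at most $K$. The hypothesis therefore gives
$$\tfrac34\|w\|\le\tfrac12\|w\|+K\|w^\flat\|\qquad\text{and}\qquad\tfrac34\|w\|\le\tfrac12\|w\|+K\|\be_j\wedge w\|.$$
Thus $\|w^\flat\|$ and $\|\be_j\wedge w\|$ are both at least $\|w\|/(4K)$.

We may write $w=\ba_1\wedge\dots\wedge\ba_k$ with $\ba_2,\dots,\ba_k\in\RR^d$. Then $w^\flat$ is a multiple of $\ba_2\wedge\dots\wedge\ba_k$, and so
\begin{align*}
\frac{\|\be_j\wedge w^\flat\|}{\|w^\flat\|}&=\dist\big(\be_j,\Span(\ba_2,\dots,\ba_k)\big)\\
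&\ge\dist\big(\be_j,\Span(\ba_1,\dots,\ba_k)\big)=\frac{\|\be_j\wedge w\|}{\|w\|}\ge\frac1{4K}.
\end{align*}
By \eqref{E:derivative} we get $\|\xi\|\ge\lambda_\bt\|w\|/(16K^2)>0$. Now apply \eqref{E:distance}.
\end{proof}

\section{A key proposition}\label{S:key}

Fix a ball $B_0$ of radius $\rho_0$ and a number $A>0$, and let $C=1+\max_{\bx\in B_0}\|\bx\|$. Let $N\ge1$ be so large that
\begin{itemize}
\item[(a)] $N^A\ge4K$ and $(1+2dM/N)^{Ad^2}\le4/3$;
\item[(b)] every $\bt\in\cT$ with $C2^{\sigma(\bt)}>N^A$ has $\min_it_i>\max\{2d,\log_2(C/\rho_0)\}$.
\end{itemize}
All large $N$ qualify, because $\min_it_i\ge\sigma(\bt)/(dM)$ on $\cT$. For $\bt\in\cT$ put
$$\ell(\bt)=\Big\lceil\max_i|t_i-r_i\sigma(\bt)|\Big\rceil,\qquad
H_\bt=(N+\ell(\bt))^A,\qquad R_\bt=\frac{H_\bt}{4K\lambda_\bt}.$$
Given also $k\in\{1,\dots,d\}$ and $\by\in\RR^d$, choose a $k$-dimensional rational subspace $V$ that minimizes $\|V_\bt(\by)\|$; one exists since $\bigwedge^k\ZZ^{d+1}$ is a lattice. Set
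$$E_{\bt,k}(\by)=\cH_{\bt,V}.$$

\begin{proposition}\label{P:key}
For each $\bx\in B_0\setminus\Bad(\rr)$ there are $\bt\in\cT$ and $k\in\{1,\dots,d\}$ such that $R_\bt<\rho_0$ and
$$\bx\in E_{\bt,k}(\by)^{(\delta_\bt)}\qquad\text{whenever }\|\by-\bx\|\le R_\bt.$$
\end{proposition}

For the proof we fix $\bx\in B_0\setminus\Bad(\rr)$ and write $\kappa(k)=k(d+1-k)$.

\begin{definition}
A rational subspace $V$ is \emph{small} at $\bt\in\cT$ if $\|V_\bt(\bx)\|<H_\bt^{-\kappa(\dim V)}$.
\end{definition}

The subspaces $\{0\}$ and $\RR^{d+1}$ are never small. The next lemma is one half of the Dani--Kleinbock correspondence.

\begin{lemma}\label{L:Dani}
Some rational subspace is small at some $\bt\in\cT$.
\end{lemma}

\begin{proof}
Suppose not, and put $c=(N+d)^{-Ad}$. Given $q\in\NN$, define $\tau>0$ by $2^\tau=2q/c$ and let $t_i=\lceil r_i\tau\rceil$. Then $\bt\in\cT$, as $M$ is an integer. Also $\tau\le\sigma(\bt)<\tau+d$, whence $\ell(\bt)\le d$. Choose $\bp\in\ZZ^d$ with $|qx_i+p_i|=\dist(qx_i,\ZZ)$ for all $i$. The line through $(\bp,q)$ is not small at $\bt$, so $\|g_\bt u_\bx(\bp,q)\|\ge c$. The last coordinate of this vector is $2^{-\sigma(\bt)}q\le c/2$. Hence, for some $i\le d$,
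$$\frac c{2d}\le2^{t_i}\,\dist(qx_i,\ZZ)\le\frac4c\,q^{r_i}\,\dist(qx_i,\ZZ).$$
As $q$ was arbitrary, $\bx\in\Bad(\rr)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Among the pairs $(\bt,V)$ with $V$ small at $\bt$, take one with $\sigma(\bt)$ least. Write $k=\dim V\in\{1,\dots,d\}$ and $H=H_\bt$.

A nonzero integer multivector has norm at least $1$. So \eqref{E:diagonal} and \eqref{E:shear} give
$$1\le\|u_{-\bx}g_{-\bt}V_\bt(\bx)\|\le C2^{\sigma(\bt)}\|V_\bt(\bx)\|<C2^{\sigma(\bt)}H^{-1}.$$
Thus $N^A\le H<C2^{\sigma(\bt)}$. By (b), the predecessors of $\bt$ are defined, and $R_\bt<C2^{-t_j}<\rho_0$.

Let $\bs$ be either predecessor. By Lemma \ref{L:cone} and minimality, no subspace is small at $\bs$. The same lemma gives $\ell(\bs)\le\ell(\bt)+2dM$. Since $0\le\kappa\le d^2$, condition (a) yields
\begin{equation}\label{E:previous}
\|W_\bs(\bx)\|\ge\tfrac34H^{-\kappa(\dim W)}\qquad\text{for every rational subspace }W.
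\end{equation}
Taking $W=V$ and applying Lemma \ref{L:hyperplane}, we obtain $\dist(\bx,\cH_{\bt,V})\le\delta_\bt$.

It remains to show that $E_{\bt,k}(\by)=\cH_{\bt,V}$ when $\|\by-\bx\|\le R_\bt$. Let $W\ne V$ be a rational subspace of dimension $k$. Then $V\cap W$ and $V+W$ have dimensions $k-i$ and $k+i$ for some $i\ge1$, and
$$\kappa(k-i)+\kappa(k+i)=2\kappa(k)-2i^2\le2\kappa(k)-2.$$
Apply \eqref{E:previous} to these two subspaces. Passing from $\bs$ to $\bt$ divides a covolume by at most $K$, so \eqref{E:submodular} gives
$$\|V_\bt(\bx)\|\,\|W_\bt(\bx)\|\ge(2K)^{-2}H^{2-2\kappa(k)}>\Big(\frac H{2K}\Big)^2\|V_\bt(\bx)\|^2.$$
If $\|\by-\bx\|\le R_\bt$, then $1+\lambda_\bt\|\by-\bx\|\le H/(2K)$, because $H\ge4K$. Using \eqref{E:move} twice, we find
$$\|V_\bt(\by)\|\le\frac H{2K}\|V_\bt(\bx)\|<\frac{2K}H\|W_\bt(\bx)\|\le\|W_\bt(\by)\|.$$
So $V$ is the only minimizer of dimension $k$ at $\by$, as required.
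\end{proof}

\section{Proof of Lemma \ref{L:reduced}}\label{S:proof}

\begin{proof}[Proof of Lemma \ref{L:reduced}]
Take $\gamma,\epsilon$ from Lemma \ref{L:potential}. We use Section \ref{S:key} with Bob's opening ball $B_0$, with $A=(d+3)/\gamma$, and with $N$ large. To a ball $B$ with center $\by$ and radius $\rho$, assign the family
$$\sF(B)=\big\{E_{\bt,k}(\by)^{(\delta_\bt)}:\ 1\le k\le d,\ \bt\in\cT,\ \beta R_\bt<\rho\le R_\bt\big\}.$$

We verify \eqref{E:budget}. Every $\bt$ occurring in $\sF(B)$ satisfies
$$\frac{\delta_\bt}\rho<\frac{\delta_\bt}{\beta R_\bt}=\frac{64K^3}{\beta H_\bt}.$$
Let us count those with a given value $\ell(\bt)=\ell$. They share the same $H_\bt$, so $\log_2\lambda_\bt=\sigma(\bt)+\max_it_i$ is confined to an interval of length $L=\log_2(1/\beta)$. This quantity differs from $(1+\max_ir_i)\sigma(\bt)$ by at most $\ell$. Hence $\sigma(\bt)$ takes at most $L+2\ell+1\le(L+1)(2\ell+1)$ values. Once $\sigma(\bt)$ is known, each $t_i$ takes at most $2\ell+1$ values. The sum in \eqref{E:budget} is therefore at most
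$$d(L+1)\Big(\frac{64K^3}\beta\Big)^\gamma\sum_{\ell=0}^\infty\frac{(2\ell+1)^{d+1}}{(N+\ell)^{d+3}}.$$
This bound is independent of $B$ and tends to $0$ as $N\to\infty$. Fix $N$ satisfying (a) and (b) for which it is at most $\epsilon$.

Let Alice follow the strategy of Lemma \ref{L:potential}. Suppose that $\rho_i\to0$ and that the outcome $\bx$ is not in $\Bad(\rr)$. Take $\bt$ and $k$ from Proposition \ref{P:key}, and let $i$ be the first index with $\rho_i\le R_\bt$. As $R_\bt<\rho_0$, we have $i\ge1$ and $\rho_i\ge\beta\rho_{i-1}>\beta R_\bt$. The center $\by$ of $B_i$ satisfies $\|\by-\bx\|\le R_\bt$. Hence $\bx$ lies in $E_{\bt,k}(\by)^{(\delta_\bt)}$, which is a member of $\sF(B_i)$. This contradicts Lemma \ref{L:potential}, so $\bx\in\Bad(\rr)$.
\end{proof}

\end{document}
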